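\documentclass{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\vskip 5pt}

\begin{document}

\title{Byzantine Search on a Line by Starting Over}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A team of $n$ robots looks for a target at an unknown distance $d$ on a line, and up to $f$ of them may lie about what they see. Czyzowicz, Georgiou, Kranakis, Krizanc, Narayanan, Opatrny and Shende found a sequence of densities $f/n$ up to which the target can be located in time $d,2d,\ldots,9d$. We give a short proof of their result. When $k$ robots announce the same point, we dismiss them, bring the others back to the origin, and start a new search that allows for $k$ fewer faults. The new search checks the disputed point on its way out. This one reduction replaces all the exchanges of robots in the original argument, and it gives the densities in closed form. We also include short proofs of the accompanying lower bounds.
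\end{abstract}

\section{Introduction}

In {\em linear search}, a target is hidden on an infinite line and must be found by robots of unit speed. If the target lies at an unknown distance $d\ge1$, one robot can reach it within time $9d$ by turning at $1,-2,4,-8,\ldots$ \cite{BCR,BN}. Two robots need only time $d$. The problem becomes interesting again when some robots are {\em byzantine}: they may pass the target in silence, or report it where it is not. Checking a report then requires robots from elsewhere on the line, and a false report wastes their time.

This version was introduced by Czyzowicz et al.~\cite{CGK}. Their main result, collected in Table~2 of that paper, bounds the search time in terms of the proportion of faulty robots. Our purpose is to give a simpler, self-contained proof of it.

\subsection{Model of motion and communication}

We work in the model of \cite{CGK}.

\vspace*{1.5mm}\noindent
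{\em Motion.}
There are $n$ robots with distinct identities. All leave from the origin at time $0$, move at speed at most $1$, and turn at no cost. A deterministic algorithm, known to all, prescribes their trajectories as a function of the messages sent so far. The target is at an unknown point at distance $d\ge1$ from the origin.

\vspace*{1.5mm}\noindent
{\em Votes.}
A robot can announce that the target is at its current position, and everyone hears this at once. A robot scheduled to be at a point {\em votes yes} on that point if it announces it, and {\em votes no} otherwise. Reliable robots follow their trajectories and vote truthfully. At most $f$ robots are faulty and vote arbitrarily; one that strays from its trajectory is counted as voting no. As is implicit in \cite{CGK}, only finitely many points are announced in a bounded time. The search ends when the votes leave a single possible location for the target.

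\subsection{Notation and preliminaries}

\begin{definition}[Search Time]
An {\em $(n,f)$-algorithm} is one for $n$ robots with at most $f$ faults, where $0\le f\le n$. It has {\em ratio $\rho$} if it always ends by time $\rho d$. We write $S_d(n,f)\le\rho d$ when such an algorithm exists.
\end{definition}

\begin{definition}[Asymptotic Ratio]
For a density $\beta>0$, let $\hat S(\beta)$ be the infimum of the numbers $\rho$ for which some constant $c$ gives $S_d(\lceil f/\beta+c\rceil,f)\le\rho d$ for all $f\ge1$.
\end{definition}

Every ratio is at least $1$. We use the {\em majority rule} throughout: if there are at most $f$ faults and at least $2f+1$ distinct robots each cast one vote on a point, then the majority is right.

\subsection{Results}

Define numbers $\theta_\rho$ and $\beta_\rho$, for integers $\rho\ge1$, by
\[
\theta_{2j+1}=\frac23\Big(\frac23\Big)^{j},\qquad
\theta_{2j+2}=\frac47\Big(\frac23\Big)^{j}\quad(j\ge0),\qquad
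\beta_\rho=\frac{1-\theta_\rho}{2-\theta_\rho}.
\]

\begin{theorem}\label{th:main}~
\begin{enumerate}
\item For every integer $\rho\ge1$, if $n\ge f/\beta_\rho+5$ then $S_d(n,f)\le\rho d$. Hence $\hat S(\beta)\le\rho$ for $\beta\le\beta_\rho$.
\item $\hat S(\beta)\le9$ for $\beta\le1/2$.
\item $\hat S(\beta)\ge2$ for $\beta>1/4$, and $\hat S(\beta)\ge3$ for $\beta>1/3$.
\end{enumerate}
\end{theorem}

\begin{table}[htb]
\caption{Ratio $\rho$ is achieved at all densities up to $\beta_\rho$.}
\label{t1}
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$\rho$&1&2&3&4&5&6&7&8\\ \hline
$\theta_\rho$&$\frac23$&$\frac47$&$\frac49$&$\frac8{21}$&$\frac8{27}$&$\frac{16}{63}$&$\frac{16}{81}$&$\frac{32}{189}$\\ \hline
$\beta_\rho$&$\frac14$&$\frac3{10}$&$\frac5{14}$&$\frac{13}{34}$&$\frac{19}{46}$&$\frac{47}{110}$&$\frac{65}{146}$&$\frac{157}{346}$\\ \hline
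\end{tabular}
\end{center}
\end{table}

As Table~\ref{t1} shows, Theorem~\ref{th:main} contains every upper and lower bound in \cite[Table~2]{CGK}.\footnote{Numbered references to \cite{CGK} are to the arXiv version. The density for ratio $8$ is printed there as $157/396$. This is smaller than the density for ratio $7$ and appears to be a misprint. We prove the bound for the larger value $157/346$.}
Parts 1 and 2 are proved in Section~\ref{sec:ub}, and part 3 in Section~\ref{sec:lb}. Along the way we recover the exact finite bounds of \cite[Propositions 1--3, Theorems 2, 3 and 6]{CGK}.

\subsection{Related work}

Linear search goes back to Bellman~\cite{Bel} and Beck~\cite{Beck}. Robots with crash faults, which may miss the target but never invent one, were studied in \cite{PODC}. Kupavskii and Welzl~\cite{KW} proved that the algorithms given there are optimal, and their lower bounds also apply to byzantine faults.

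The closest work is \cite{CGK}, and we borrow several things from it. These are the two opposite search groups, the algorithms of ratios $1$ and $2$, the idea of paying time $2d$ to remove $k$ liars (its Lemma~4), and the adversary strategies behind Section~\ref{sec:lb}.

The difference lies in how the liars are removed. In \cite{CGK}, a dispute at distance $x$ is handled by exchanging robots among $-x$, $0$ and $x$. The exchange must settle the dispute and also leave exactly the formation that the next stage needs. This leads to a recurrence on formations, to different exchanges for different ratios (Proposition~3, Theorem~3, Lemmas 4 and 5), and to a separate calculation for each density. Our observation is that crossing from $-x$ to $x$ takes just as long as walking back to the origin and out again. So at no extra cost the next stage can begin at the origin and build its own formation. No exchange has to be designed, and the induction concerns only the pair $(n,f)$.

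Sun, Sun and Zhang~\cite{SSZ} later improved many of the upper bounds of \cite{CGK} with further algorithms (see the account in \cite{CKKS}). Czyzowicz, Killick, Kranakis and Stachowiak~\cite{CKKS} reached ratio $7.437011$ for $(n,f)=(3,1)$. We do not reprove these sharper bounds. Nor do we treat the separate results of \cite{CGK} on ratios strictly between $2$ and $3$ and on the lower bound for $(3,1)$.

\section{Upper Bounds}\label{sec:ub}

If $n\ge2f+1$, the whole team can follow the one-robot trajectory of ratio $9$ and apply the majority rule at every point. This proves part 2 of Theorem~\ref{th:main}. We turn to part 1.

\subsection{Design principles}

\noindent
{\em Scouts.}
Call an $(n,f)$-algorithm {\em direct} if it designates $f+1$ {\em left scouts} and $f+1$ {\em right scouts}, which move in their respective directions at unit speed from time $0$ for as long as there has been no announcement. All the algorithms below are visibly direct.

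\vspace*{1.5mm}\noindent
{\em Alarms.}
Let $1\le k\le f$ and $n\ge2(f+k)$. In the {\em $k$-opening}, groups $L$ and $R$ of $f+k$ robots each move left and right at unit speed, while any other robots wait at the origin. An {\em alarm} occurs when at least $k$ members of one group vote yes on its current position. All other announcements are ignored.

The opening ends at the time $x$ of the first alarm; if both groups raise one, we choose either. Reflecting the line if necessary, we assume that the alarm is raised by $R$, at the point $x$. Let $W\subseteq R$ consist of exactly $k$ of the robots that raised it. The alarm is {\em true} if the target is at $x$, and {\em false} otherwise.

\begin{lemma}\label{lm:alarm}
The $k$-opening has the following properties.
\begin{enumerate}
\item[(a)] An alarm occurs, and $x\le d$.
\item[(b)] If the alarm is false, at most $f-k$ robots outside $W$ are faulty.
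\item[(c)] Once $f-k+1$ robots outside $R$ have voted on $x$, it is known whether the alarm is true.
\end{enumerate}
\end{lemma}
\begin{proof} (Lemma~\ref{lm:alarm})
(a) Each group has at least $k$ reliable members, so it cannot reach the target without an alarm.
(b) All $k$ members of $W$ have lied.
(c) Together with $R$, these are $2f+1$ distinct voters.
\end{proof}

\noindent
{\em Starting over.}
The following reduction is the main step.

\begin{lemma}\label{lm:restart}
Let $1\le k\le f$ and $n\ge2(f+k)$. If there is a direct $(n-k,f-k)$-algorithm $A$ of ratio $\rho$, then there is a direct $(n,f)$-algorithm of ratio $\rho+2$.
\end{lemma}
\begin{proof} (Lemma~\ref{lm:restart})
Perform the $k$-opening and bring everyone back to the origin. At time $2x$, the $n-k$ robots outside $W$ start $A$ from scratch, with members of $L$ as its $f-k+1$ right scouts. This is possible because $|L|=f+k$. Every vote on a point of $(-x,x)$ is passed to $A$ as a no. Since $x\le d$, this alters no vote of a reliable robot.

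Before time $3x$ the robots running $A$ are inside $(-x,x)$, so $A$ receives no announcement. Its right scouts therefore reach $x$ at time $3x$, and by Lemma~\ref{lm:alarm}(c) everyone learns whether the alarm was true. If it was, the search ends at time $3d\le(\rho+2)d$. If it was not, then by Lemma~\ref{lm:alarm}(b) the robots know that $A$ is running with at most $f-k$ faults. They let it continue, and it locates the target by time $2x+\rho d\le(\rho+2)d$.
\end{proof}

\subsection{Algorithms with small ratios}

The induction starts from two algorithms of \cite{CGK}.

\begin{proposition}\label{pr:base}
There is a direct $(n,f)$-algorithm of ratio $1$ if $n\ge4f+2$, and one of ratio $2$ if $3n\ge10f+4$.
\end{proposition}
\begin{proof} (Proposition~\ref{pr:base})
For the first claim, send $2f+1$ robots each way and apply the majority rule at every point. This also proves the second claim when $f=0$.

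For $f\ge1$, let $k=\lceil(f+1)/3\rceil\le f$. Since $n$ is an integer, $3n\ge10f+4$ gives
\[
n\ge3f+1+k=2(f+k)+(f-k+1).
\]
Perform the $k$-opening. At the alarm both groups halt, and $f-k+1$ robots walk from the origin to $x$. They settle the alarm at time $2x\le2d$. If it is false, dismiss $W$, leaving at most $f-k$ faults. There remain $2f+1-k$ robots at $x$ and $f+k$ at $-x$. Both numbers are at least $2(f-k)+1$, the second because $3k\ge f+1$. These two groups move outward, applying the majority rule at $\pm x$ and every point beyond. They locate the target by time $2x+(d-x)\le2d$.
\end{proof}

In particular, $S_d(5,1)\le2d$, and $S_d(\frac{10f+4}{3},f)\le2d$ for $f\equiv2\pmod3$. One restart gives three more of the finite bounds of \cite{CGK}.

\begin{corollary}\label{co:finite}
$S_d(4,1)\le3d$, $S_d(6,2)\le4d$, and $S_d(\frac{14f+4}{5},f)\le3d$ for $f\equiv4\pmod5$.
\end{corollary}
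\begin{proof} (Corollary~\ref{co:finite})
With $k=n/2-f$, Lemma~\ref{lm:restart} reduces the pairs $(4,1)$, $(6,2)$ and $(14u+12,5u+4)$ to $(3,0)$, $(5,1)$ and $(12u+10,3u+2)$. For these, Proposition~\ref{pr:base} gives ratios $1$, $2$ and $1$.
\end{proof}

\subsection{Algorithms for every ratio}

A restart leaves $n-f$ unchanged and multiplies $n-2f$ by about $3/2$. This is the source of the numbers in Table~\ref{t1}.

\begin{theorem}\label{th:ub}
Let $\rho\ge1$ be an integer. There is a direct $(n,f)$-algorithm of ratio $\rho$ whenever
\begin{equation}\label{eq:cond}
n-2f-1\ \ge\ \theta_\rho\,(n-f+1).
\end{equation}
\end{theorem}
\begin{proof} (Theorem~\ref{th:ub})
The two hypotheses of Proposition~\ref{pr:base} can be written as $n-2f\ge\theta_\rho(n-f+1)$ for $\rho=1,2$, so these cases hold. Let $\rho\ge3$. We may assume $n\le4f+1$, as otherwise ratio $1$ is available, and \eqref{eq:cond} forces $n\ge2f+2$. Hence $k=\lfloor(n-2f)/2\rfloor$ satisfies $1\le k\le f$ and $n\ge2(f+k)$. Since $k\ge(n-2f-1)/2$,
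\[
(n-k)-2(f-k)-1\ \ge\ \tfrac32(n-2f-1)\ \ge\ \theta_{\rho-2}\,\big((n-k)-(f-k)+1\big).
\]
By induction there is a direct $(n-k,f-k)$-algorithm of ratio $\rho-2$. Now apply Lemma~\ref{lm:restart}.
\end{proof}

Solved for $n$, condition \eqref{eq:cond} reads
\[
n\ \ge\ \frac f{\beta_\rho}+\frac{1+\theta_\rho}{1-\theta_\rho}.
\]
The last term is at most $5$ because $\theta_\rho\le2/3$. This proves part 1 of Theorem~\ref{th:main}.

\section{Lower Bounds}\label{sec:lb}

We derive the lower bounds from a single adversary strategy, in which all robots follow their trajectories. Let $|p|\ge1$ and $0\le h\le f$. Suppose that before the present moment nobody has visited $p$, and at most $f-h$ robots have voted yes anywhere. To {\em stall at $p$ with budget $h$}, the adversary makes the first $h$ distinct visitors of $p$ vote no there and all later visitors vote yes, breaking ties by identity. From now on, all votes on other points are no. Unless we say otherwise, stalling starts at time $0$ with budget $f$.

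\begin{lemma}\label{lm:stall}
Against this strategy, an algorithm of ratio $\rho$ brings at least $2h+1$ robots to $p$ by time $\rho|p|$.
\end{lemma}
\begin{proof} (Lemma~\ref{lm:stall})
Let $Y$ be the set of robots that voted yes before the stalling began. The votes are consistent with a target at $p$, the faulty robots being $Y$ and the first $h$ visitors. So the search must end by time $\rho|p|$. But while $p$ has had at most $2h$ visitors, the votes are also consistent with a target at any distant unvisited point, the faulty robots being $Y$ and the later visitors.
\end{proof}

\begin{theorem}\label{th:lb}
Suppose that there is an $(n,f)$-algorithm of ratio $\rho$.
\begin{enumerate}
\item[(a)] If $\rho<2$, then $n\ge4f+2$.
\item[(b)] If $\rho<3$, then $n\ge3f+2$.
\item[(c)] If $\rho\le2$, then $3n\ge10f+4$.
\end{enumerate}
\end{theorem}
\begin{proof} (Theorem~\ref{th:lb})
Call the run in which every vote is no the {\em silent run}. If the adversary stalls at $1$ or at $-1$, the robots move as in the silent run until that point gets its $(f+1)$st visitor. In particular, their positions at time $1$ are the same in all three runs.

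(a) When the adversary stalls at $1$, at least $2f+1$ robots reach $1$ before time $2$. At time $1$ they must lie in $(0,1]$. Likewise, $2f+1$ robots lie in $[-1,0)$ at time $1$.

(b) By Lemma~\ref{lm:stall}, each of $\pm1$ gets $f+1$ visitors by time $\rho$ in the silent run. Say $-1$ gets them no later than $1$ does, and stall at $1$. By time $\rho$, the point $-1$ has had $f+1$ visitors and the point $1$ has had $2f+1$. No robot can visit both before time $3$.

(c) Put $m=n-2f-1$. By (b) we have $m>f$. We may assume $m\le2f$, since otherwise $n\ge4f+2$. Stalling at $-1$ shows that $2f+1$ robots lie in $[-1,0]$ at time $1$, so at most $m$ robots can visit $1$ before time $2$.

Now stall at $1$. Before time $3/2$ at most $m-f$ robots vote yes. At least $2f+1$ robots visit $1$ during the time interval $[1,2]$, so at time $3/2$ they lie in $[1/2,3/2]$. From there they cannot reach $-3/2$ by time $3$. Let the adversary follow this run only until time $3/2$, and then stall at $-3/2$ with budget $2f-m$. At most $m$ robots can reach that point by time $3$, so Lemma~\ref{lm:stall} gives $m\ge2(2f-m)+1$. This is equivalent to $3n\ge10f+4$.
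\end{proof}

Fix a constant $c$, and let $n=\lceil f/\beta+c\rceil$ with $f$ large. Then $n<4f+2$ if $\beta>1/4$, and $n<3f+2$ if $\beta>1/3$. Thus (a) and (b) give part 3 of Theorem~\ref{th:main}, whose proof is now complete.

Part (c) is not needed for Theorem~\ref{th:main}. With Proposition~\ref{pr:base}, it shows that ratio $2$ is achievable exactly when $3n\ge10f+4$, which includes the optimality of the density $3/10$ in \cite[Theorem~6]{CGK}.

\section{Discussion}

The densities found in \cite{CGK} come from two geometric sequences, one for each algorithm of Proposition~\ref{pr:base}, and a single reduction generates both. Lemma~\ref{lm:restart} uses nothing about the restarted algorithm beyond its scouts, so any better direct algorithm can be carried to higher densities in the same way. Each restart is charged $2d$, however, and the number of restarts grows without bound as $\beta$ approaches $1/2$. Determining the optimal ratio near that density will need other ideas.

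\end{document}
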